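\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\pb}{\overline\phi}
\newcommand{\pd}{\phi^\dagger}
\newcommand{\tpd}{\tilde\phi^\dagger}
\newcommand{\xb}{\overline x}
\newcommand{\xl}{\underline x}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{How Long Does Deterrence Last?\\ The Chain-Store Game with Arbitrary Public Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dilm\'e and Kolb (2026) determine when the reputation needed to deter entry vanishes in a long chain-store game with public signals about the incumbent. They assume discounting and an atomless log-likelihood ratio with full support. I remove these assumptions and find the speed and the duration of deterrence. For every i.i.d.\ signal and every cost of fighting, I compute the limits of the highest and lowest equilibrium cutoffs and their exponential rates of decay. For all but countably many costs, all equilibria have the same rate $\gamma$. The normal incumbent then deters entry for a fraction $\gamma/(\gamma+D)$ of the game, where $D>0$ is the signal's Kullback--Leibler divergence. This gives the exact limit of the undiscounted average payoff. The threshold, the rate, and the date of first entry extend to Markov signals.
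\end{abstract}

In the chain-store game of \cite{selten}, backward induction leaves an incumbent monopolist unable to deter any entrant. \cite{kw} and \cite{mr} showed that a small chance of the incumbent being tough overturns this conclusion. The Kreps--Wilson equilibrium makes three increasingly precise predictions. The reputation needed for deterrence tends to zero with the number of remaining periods. It does so geometrically. And entry is deterred in all but a bounded number of periods.

\cite{dk} ask what happens when entrants also see a public signal about the incumbent's type in each period. Their main result concerns the first prediction: the entrants' cutoff tends to zero if and only if the cost of fighting $x$ is at most a threshold $\xb$. They call this asymptotic full deterrence. Their assumptions exclude finite signals, signals of bounded informativeness, conclusive signals, and undiscounted payoffs. Their result also leaves the other two predictions open. News pushes the normal incumbent's reputation to zero, so the length of deterrence depends on how fast the cutoff falls.

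This paper settles all three questions for an arbitrary i.i.d.\ signal and any discount factor $\delta\in(0,1]$. Proposition \ref{p:limit} gives the limits of the highest and lowest equilibrium cutoffs, and hence a necessary and sufficient condition for asymptotic full deterrence. The condition is not always $x\le\xb$; for symmetric binary signals it is $x<\xb$.

Proposition \ref{p:rate} gives the exponential rate $\gamma$ at which the cutoff vanishes. When $\gamma>0$, the cutoff with $n$ periods to go is $e^{-\gamma n}$ up to a polynomial factor for every cost, and up to a constant factor for almost every cost. For smooth signals, such as normal ones, Proposition \ref{p:smooth} is more precise. The cutoff is asymptotic to a multiple of $e^{-\gamma n}$ below the threshold and to an explicit multiple of $1/n$ at the threshold, and it converges geometrically to a positive limit above it. Proposition \ref{p:sharp} shows that the first two of these refinements fail for general signals.

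Proposition \ref{p:duration} turns to outcomes. The normal incumbent deters entry for a fraction $\gamma/(\gamma+D)$ of a long game, where $D$ is the signal's Kullback--Leibler divergence. Thus any informative signal overturns the third prediction: even under asymptotic full deterrence, there is entry in a positive fraction of periods. Proposition \ref{p:markov} extends the analysis to serially dependent signals.

\medskip
\noindent\textbf{Related literature.} The closest work is \cite{dk}. I take from it the model, the representation of the incumbent's value as a payoff stream stopped at the first entry, and the use of first-passage times and Wald's equation. Propositions \ref{p:eq} and \ref{p:limit} extend their Propositions 2.2, 3.1, and 3.2. They study first passage below a constant barrier, whereas the results here on speed and duration come from moving barriers. \cite{wiseman} and \cite{hu} give payoff lower bounds in infinite-horizon games with exogenous learning. Section \ref{s:hu} compares Hu's bound with the exact payoff found here.

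Comparing a monotone, translation-invariant recursion with solutions of constant speed is a standard method; see \cite{weinberger}. The max--min formula for Markov signals is modeled on the Collatz--Wielandt formula of \citet[Proposition 1]{gg}, and one step of its proof adapts their Lemma 2. The recursion here has unbounded memory and is only asymptotically translation invariant, so I prove what is needed directly.

\section{Model}

A monopolist meets a new entrant in each period $t=0,\dots,T$. The payoffs of the entrant and the monopolist are $(0,v)$ if the entrant stays out, $(-c,-x)$ if it enters and is fought, and $(k,0)$ if it enters and the monopolist acquiesces. Here $v,x,c,k>0$. With probability $\phi_0\in(0,1)$ the monopolist is tough (type $H$) and always fights. Otherwise it is normal (type $L$) and maximizes its expected payoff with discount factor $\delta\in(0,1]$. Write
\[
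\kappa:=c/k,\qquad \pb:=1/(1+\kappa),\qquad A:=-\log\pb .
\]
An entrant is indifferent when it expects a fight with probability $\pb$.

Each period ends with a public signal. Given the type $\theta$, signals are i.i.d.\ with law $F_\theta$ on some measurable space. I make no assumption on $F_L$ and $F_H$. Let $f_L,f_H$ be their densities with respect to a common measure. Throughout, $\P$ and $\E$ are conditional on type $L$. Define
\[
X:=\log\frac{f_H(s)}{f_L(s)}\in[-\infty,\infty),\qquad S_j:=X_1+\dots+X_j,\qquad D:=-\E X,
\]
where the $X_i$ are independent copies of $X$. Then $\E e^X\le1$ and $D\in[0,\infty]$, with $D=0$ only if $F_L=F_H$.

Some refinements concern special signals. A signal is \emph{diffuse} if $X$ is finite, atomless, and has support $\R$. It is \emph{smooth} if $X$ has a bounded, continuous, strictly positive density $f$ on $\R$. Assumption 1 of \cite{dk} requires positive densities $f_\theta$ on $\R$ whose log-ratio is strictly increasing, onto $\R$, and of finite variance under both types. It implies that the signal is diffuse.

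\subsection{Strategies and equilibrium}

Strategies assign to each public history, measurably, an entry probability $\alpha$ and a probability $q$ that the normal monopolist fights. The probability $\phi$ of type $H$ is the monopolist's reputation, and $z=\log(\phi/(1-\phi))$ is its log-odds.

An \emph{equilibrium} is a perfect Bayesian equilibrium as in \cite{dk}. Both players act optimally at every history. Staying out leaves $\phi$ unchanged. A fight takes $\phi$ to $\phi/(\phi+(1-\phi)q)$ if the denominator is positive. Acquiescence takes it to $0$ if $\phi<1$ and $q<1$. Other beliefs after actions are unrestricted. The signal then adds $X$ to $z$. A signal that only one type can generate reveals that type, whatever the previous belief.

\section{Equilibrium analysis}

With general signals, beliefs can land exactly on a cutoff and continuation values can be flat. Equilibria may then be multiple and history dependent. This section bounds all of them by two cutoff sequences.

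\subsection{Two cutoff sequences}

I index cutoffs by $n=T-t$, the number of periods after the current one. For $\beta\in\R^n$, let
\[
W_n(z;\beta):=v\sum_{i=1}^n\delta^i\,\P(z+S_j>\beta_j\text{ for }1\le j\le i).
\]
This is the value of receiving $v$ until the log-odds fall to the barrier $\beta$. It is nondecreasing and left-continuous in $z$. Its right limit $W_n(z+;\beta)$ is the same sum with weak inequalities, and $W_n(\infty;\beta)$ denotes its limit at infinity. With $\inf\emptyset=\infty$, set
\[
Q_n(\beta):=\inf\{z\in\R:W_n(z;\beta)>x\},\qquad
\tilde Q_n(\beta):=\inf\{z\in\R:W_n(z;\beta)\ge x\}.
\]
Both exceed $-\infty$, and $Q_0=\tilde Q_0=\infty$. Define recursively
\begin{equation}\label{e:rec}
a_n:=Q_n(b_{n-1},\dots,b_0),\qquad e^{-b_n}:=\kappa+e^{A-a_n},\qquad \pd_n:=\frac1{1+e^{-b_n}} .
\end{equation}
Define $\tilde a_n,\tilde b_n,\tpd_n$ in the same way from $\tilde Q_n$. The number $a_n$ is the log-odds above which a reputation is worth a fight. The entrant's cutoff $\pd_n$ is $\pb$ times the belief with log-odds $a_n$.

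\subsection{Existence and uniqueness}

\begin{proposition}\label{p:eq}
Fix any signal.
\begin{enumerate}
\item In every equilibrium, the entrant stays out if $\phi>\pd_n$ and enters if $\phi<\tpd_n$. The normal monopolist's value is the expected discounted flow of $v$ until the next entry.
\item For each of the sequences $(\pd_n)$ and $(\tpd_n)$, there is an equilibrium in which entrants enter below that sequence and stay out above it.
\item The two sequences coincide for all but countably many $x$. If the signal is diffuse, they coincide for all $x$.
\end{enumerate}
\end{proposition}

In part (ii), an indifferent entrant's randomization depends on the date of the last fight. History-dependent tie-breaking already arises without signals; see \cite{kw} and \citet[Section 2.5]{dk}.

\section{Long-horizon limit}

The results on i.i.d.\ signals are all expressed through one function:
\begin{equation}\label{e:G}
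G(u,g):=v\sum_{i=1}^\infty\delta^i\,\P(u+S_j>gj\text{ for }1\le j\le i).
\end{equation}
It is the value of starting a distance $u$ above a barrier that rises by $g$ per period. Let $G_n$ be the sum of its first $n$ terms, and put
\[
\xl:=G(A,0),\qquad \xb:=\lim_{u\downarrow A}G(u,0).
\]
We have $\xl\le\xb$, with equality if $X$ is atomless.

\subsection{Limit cutoffs and asymptotic full deterrence}

There is \emph{asymptotic full deterrence} if $\pd_n\to0$. By Proposition \ref{p:eq}, this says that, for any prior, the first entrant stays out in every equilibrium of every long enough game. Let
\[
u_*:=\inf\{u:G(u,0)>x\},\qquad \tilde u_*:=\inf\{u:G_n(u,0)\ge x\text{ for some }n\}.
\]

\begin{proposition}\label{p:limit}
For every signal, $\pd_n$ decreases to the limit $\pd_*$ given by
\[
\frac{\pd_*}{1-\pd_*}=\frac1\kappa\max\{0,\,1-e^{A-u_*}\},
\]
and the same holds with tildes. Hence there is asymptotic full deterrence if and only if $G(u,0)>x$ for all $u>A$. This holds if $x<\xb$, while even $\tpd_*$ is positive if $x>\xb$. If $\P(X\ge0)>0$, then $\tpd_*=\pd_*$ for every $x$.
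\end{proposition}

The condition $\P(X\ge0)>0$ can fail only if some signal proves that the monopolist is tough. For diffuse signals, $G(\cdot,0)$ is strictly increasing, and the criterion reduces to Dilm\'e and Kolb's $x\le\xb$.

\begin{example}
Consider symmetric binary signals, as in \cite{wiseman}. Then $X=\pm d$ and $p:=\P(X=d)=1/(1+e^d)$. Let $N=\lfloor A/d\rfloor+1$. The gambler's ruin formulas give
\[
\xb=v\,\frac{\delta-\zeta^N}{1-\delta},\qquad\text{where }\zeta=\frac{1-\sqrt{1-4\delta^2p(1-p)}}{2\delta p},
\]
if $\delta<1$, and $\xb=v\,(N/(1-2p)-1)$ if $\delta=1$. At $x=\xb$ we have $u_*=Nd>A$. So there is asymptotic full deterrence if and only if $x<\xb$, and the limit cutoff jumps at the threshold.
\end{example}

\subsection{The speed of convergence}

When cutoffs are small, a fight leaves the monopolist about $A$ above the entrant's cutoff in log-odds. If that cutoff rises by $g$ per period as the deadline approaches, the fight is worth about $G(A,g)$. Indifference suggests that $g$ solves $G(A,g)=x$. To allow for jumps and flat stretches, define, with $\sup\emptyset=0$,
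\[
\gamma:=\sup\{g>0:G(A,g)>x\},\qquad
\tilde\gamma:=\sup\{g>0:G_n(A,g)\ge x\text{ for some }n\}.
\]
Both are finite, and $\gamma>0$ if and only if $x<\xl$. As functions of the cost, they satisfy $\gamma(x)\le\tilde\gamma(x)\le\gamma(x')$ for $x'<x$. They therefore agree wherever the nonincreasing function $\gamma$ is continuous.

\begin{proposition}\label{p:rate}
Fix any signal.
\begin{enumerate}
\item If $\gamma>0$, there is $C$ such that
\[
C^{-1}e^{-\gamma n}\le\pd_n\le Cn^Ce^{-\gamma n}\qquad\text{for all }n\ge1 .
\]
If $\gamma=0$, then $\pd_n\ge1/(1+\kappa(n+1))$. The same statements hold for $\tpd_n$ and $\tilde\gamma$.
\item Suppose that $\gamma(\cdot)$ is positive and differentiable at $x$, as it is for almost every $x<\xl$. Then the factor $n^C$ can be deleted. If the signal is also diffuse, $e^{\gamma n}\pd_n$ has a positive finite limit.
\end{enumerate}
\end{proposition}

Without news and with $x<\delta v$, the formula gives $\gamma=A$, which is the Kreps--Wilson decay $\pb^{\,n}$. The next result gives finer asymptotics, including in the critical case where the cutoff vanishes although $\gamma=0$.

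\begin{proposition}\label{p:smooth}\leavevmode
\begin{enumerate}
\item Let the signal be smooth. For some $C>0$ and $\vartheta\in(0,1)$, which depend on $x$,
\[
\pd_n=\begin{cases}
(C+o(1))\,e^{-\gamma n}&\text{if }x<\xb,\\
(m+o(1))/(\kappa n)&\text{if }x=\xb,\\
\pd_*+O(\vartheta^n)&\text{if }x>\xb .
\end{cases}
\]
Here $m=\sum_{j\ge1} j\delta^jf_j\big/\sum_{j\ge1}\delta^jf_j$, where
\[
f_j:=\E\big[f(-A-S_{j-1});\ A+S_i>0\text{ for all }i<j\big].
\]
\item For any signal with $\xl<\xb$, let $x_l$ be the sum defining $G(A,0)$ with the inequalities made weak for $j\le l$. Then $x_0=\xl$ and $x_l\uparrow\xb$. If $x_{m-1}<x<x_m$ for an integer $m$, then $n\pd_n\to m/\kappa$.
\end{enumerate}
\end{proposition}

With atoms, then, the rate $1/n$ can hold on a whole interval of costs. It is natural to ask whether the orders $e^{-\gamma n}$ and $1/n$ are correct for all signals. Neither is.

\begin{proposition}\label{p:sharp}
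Fix $v,c,k,\delta$.
\begin{enumerate}
\item There are a three-valued signal, a cost $x$ with $\gamma>0$, and $\eps>0$ such that $\pd_n\ge n^\eps e^{-\gamma n}$ for all large $n$.
\item For every positive sequence $\eps_n\to0$, there is a signal satisfying Dilm\'e and Kolb's Assumption 1 such that, at $x=\xb$, $\pd_n\ge\eps_n$ for infinitely many $n$.
\end{enumerate}
\end{proposition}

So the polynomial factor in Proposition \ref{p:rate}(i) is necessary, and Assumption 1 alone yields no rate at the threshold.

\subsection{The duration of deterrence}

Fix the prior and choose an equilibrium for each $T$. Let $\tau_T$ be the date of the first entry, or $T+1$ if there is none. Let $N_T$ be the total number of periods without entry. Put
\[
\lambda:=\frac{\gamma}{\gamma+D},\qquad\tilde\lambda:=\frac{\tilde\gamma}{\tilde\gamma+D}.
\]

\begin{proposition}\label{p:duration}
Let $D>0$. The following hold under the normal type as $T\to\infty$.
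\begin{enumerate}
\item For every $\eps>0$, $\P(\lambda-\eps\le\tau_T/T\le\tilde\lambda+\eps)\to1$. In the two equilibria of Proposition \ref{p:eq}(ii), $\tau_T/T$ converges in probability to $\lambda$ and $\tilde\lambda$, respectively.
\item Suppose $\gamma=\tilde\gamma$, which holds for all but countably many $x$, and for all $x$ if the signal is diffuse. Then $N_T/T\to\lambda$ in probability. If also $\gamma>0$ and $X$ has variance $\sigma^2\in(0,\infty)$, then
\[
\frac{N_T-\lambda T}{\sqrt T}\Rightarrow\mathcal N\Big(0,\frac{\lambda\sigma^2}{(\gamma+D)^2}\Big),
\]
and likewise for $\tau_T$.
\item If the signal is smooth and $x=\xb$, then $\tau_T/\log T\to1/D$ in probability.
\end{enumerate}
\end{proposition}

Before the first entry, the log-odds are about $-Dt$ and the cutoff is about $-\gamma(T-t)$. They meet at $t=\lambda T$. \cite{dk} remark that the fraction of periods with entry tends to one when $x>\xb$. Proposition \ref{p:duration} covers the remaining costs. In particular, for a diffuse signal that fraction also tends to one at $x=\xb$, where there is asymptotic full deterrence.

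\subsection{Persistent signals}

Now let there be a public state $\omega_t$ in a finite set $\Omega$, with $\omega_0$ given. The signal $s_t$ has an arbitrary law $F_\theta(\cdot\mid\omega_t)$, and $\omega_{t+1}$ is a measurable function of $(\omega_t,s_t)$. Assume that the chain $(\omega_t)$ is irreducible under $L$. Let $S_j$ be the cumulative log-likelihood ratio, and let $D$ be the stationary average of the Kullback--Leibler divergences.

Barriers are now functions on $\Omega$. Replace the probability in $W_n$ by $\P_\omega(z+S_j>\beta_j(\omega_j)\text{ for }1\le j\le i)$, where $\P_\omega$ starts the chain at $\omega$. Then \eqref{e:rec} defines cutoffs $\pd_n(\omega)$ and $\tpd_n(\omega)$. Replace \eqref{e:G} by $G(u,g):=\sup_{h\in\R^\Omega}\min_\omega G^\omega(u,g;h)$, where
\[
G^\omega(u,g;h):=v\sum_{i=1}^\infty\delta^i\,\P_\omega\big(u+h(\omega)+S_j>h(\omega_j)+gj\text{ for }1\le j\le i\big).
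\]
Define $\xb$ and $\gamma$ from this $G$ as before.

\begin{proposition}\label{p:markov}
With persistent signals, parts (i) and (ii) of Proposition \ref{p:eq} hold, and the two cutoff sequences coincide for all but countably many $x$. Moreover:
\begin{enumerate}
\item If $x<\xb$, then $\max_\omega\pd_n(\omega)\to0$. If $x>\xb$, then $\max_\omega\tpd_n(\omega)$ is bounded away from zero.
\item For every $x$, $-\frac1n\log\max_\omega\pd_n(\omega)\to\gamma<\infty$.
\item If $D>0$ and the sequences coincide, then $\tau_T/T\to\gamma/(\gamma+D)$ in probability along any sequence of equilibria.
\end{enumerate}
\end{proposition}

The chain visits every state often, so the highest cutoff across states determines when deterrence ends.

\section{Discussion}

\subsection{Payoffs and the relationship to Hu (2014)}\label{s:hu}

For a fixed $\delta<1$, asymptotic full deterrence with a diffuse signal gives the monopolist an average payoff tending to $v$, because the eventual entry is discounted away. The answer changes when patience grows with the horizon.

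\begin{corollary}\label{c:pay}
Let $0<D<\infty$. Compute $\gamma$, $\tilde\gamma$, and $\lambda$ at $\delta=1$, and suppose $\gamma=\tilde\gamma>0$. If $\delta_T\to1$ and $\delta_T^T\to\psi\in[0,1]$, then along any sequence of equilibria the normal monopolist's average discounted payoff tends to $v(1-\psi^\lambda)/(1-\psi)$. For $\psi=1$, which includes the undiscounted game, the limit is $v\lambda$. If the signal is diffuse, then
\begin{equation}\label{e:hu}
v\lambda=v-\frac{(v+x)D}{A+\E O},
\end{equation}
where $O$ is the amount by which $A+S_j-\gamma j$ overshoots zero when it first becomes nonpositive.
\end{corollary}

The lower bound of \cite{hu}, as specialized to chain-store payoffs by \citet[Section 3.3]{dk}, tends to $\max\{0,\,v-(v+x)D/A\}$ as $\delta\to1$. Hu's game has an infinite horizon and simultaneous moves, and I make no claim about it. In the present game, \eqref{e:hu} shows that his expression becomes exact once the expected overshoot is added to $A$.

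\subsection{Modeling choices}

Two features of the model are essential to the proofs. Signals are public, and the tough type never acquiesces. The private-signal variant raised by \cite{dk} is not treated here. The results for persistent signals are also coarser than those for i.i.d.\ signals. They do not decide whether the cutoffs vanish at $x=\xb$, and they give the exponential rate without an error term.

\appendix
\section{Proofs}

Arguments about \eqref{e:rec} apply to both sequences unless the two are distinguished, so I usually omit tildes. The letter $C$ denotes constants that may change from line to line.

Three properties follow from the definition of $Q_n$. It is nondecreasing in $\beta$. Adding a constant to every coordinate of $\beta$ adds that constant to $Q_n$. And $Q_{n+1}(\beta_1,\dots,\beta_{n+1})\le Q_n(\beta_1,\dots,\beta_n)$. Hence there is $n_0\le\infty$ such that $Q_n$ is finite everywhere for $n\ge n_0$ and infinite everywhere for $n<n_0$. By induction, $a_n$ and $b_n$ are nonincreasing, because
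\[
a_{n+1}\le Q_n(b_n,\dots,b_1)\le Q_n(b_{n-1},\dots,b_0)=a_n .
\]
Rearranging \eqref{e:rec} gives
\begin{equation}\label{e:gap}
\kappa e^{b_n}=1-e^{A-(a_n-b_n)} .
\end{equation}
So $a_n-b_n$ exceeds $A$, is bounded for $n\ge n_0$, and tends to $A$ if and only if $b_n\to-\infty$.

Let $u_n(g):=Q_n(g,2g,\dots,ng)$. The three properties give, for $1\le l\le n$ and $w,g\in\R$,
\begin{align}
b_{n-j}\le w+gj\text{ for }1\le j\le l&\ \Longrightarrow\ a_n\le w+u_l(g),\label{e:up}\\
b_{n-j}\ge w+gj\text{ for }1\le j\le n&\ \Longrightarrow\ a_n\ge w+u_n(g).\label{e:down}
\end{align}
Finally, Markov's inequality gives
\begin{equation}\label{e:tail}
\delta^i\,\P(u+S_i\ge gi)\le e^{u/2}\rho(g)^i,\qquad\text{where }\rho(g):=\delta e^{-g/2}\,\E e^{X/2}.
\end{equation}
We have $\rho(g)<1$ if $g>0$, and $\rho(0)<1$ if $D>0$. Since $\rho(g)\to0$ as $g\to\infty$, both $\gamma$ and $\tilde\gamma$ are finite.

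\begin{proof}[Proof of Proposition \ref{p:eq}]
\textbf{Part (i).} Continuation values are nonnegative, since the monopolist can always acquiesce. At belief zero, backward induction gives $q=0$, $\alpha=1$, and value zero. Indeed, if $q>0$, a fight would leave the belief at zero and yield $-x$.

Suppose $\alpha>0$ at some history. Then $\phi+(1-\phi)q\le\pb$, so $\phi<1$ and $q\le\pb<1$. Acquiescing is therefore optimal and leads to belief zero, so the payoff after entry is zero. This proves the claim about values.

Now argue by induction on $n$. By the induction hypothesis, the discounted continuation value after a fight that leads to log-odds $z'$ lies between
\[
W_n(z';b_{n-1},\dots,b_0)\quad\text{and}\quad W_n(z'+;\tilde b_{n-1},\dots,\tilde b_0).
\]
Let $\phi>0$, and let $\phi'$ be the belief after a fight, with log-odds $z'$.

If $\alpha>0$, fighting is not strictly better than acquiescing, so $z'\le a_n$. Also $\phi\le\pb\phi'$. Hence $\phi\le\pd_n$.

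If $\alpha<1$, then $\phi+(1-\phi)q\ge\pb$. If $q=0$, this gives $\phi\ge\pb\ge\tpd_n$. If $q>0$, the continuation value after a fight is at least $x$. So $z'\ge\tilde a_n$ and $\phi\ge\pb\phi'\ge\tpd_n$.

\textbf{Part (ii).} Take either sequence and suppress the barrier in $W_n$. If $a_n<\infty$, then $W_n(a_n)\le x\le W_n(a_n+)$. If $a_n=\infty$, then $W_n(\infty)\le x$.

Let $q=\min\{1,e^{z-a_n}\}$ if $a_n<\infty$, and $q=0$ otherwise. Assign belief zero after acquiescence and after a fight at belief zero. Entrants enter below $b_n$ and stay out above it. At $b_n$ they enter with probability $p_l$, where $l$ is the number of periods that remained after the most recent fight. If there has been no fight, or if $a_l=\infty$, any probability will do.

For $a_l<\infty$, consider the flow of $v$ until the next entry, starting from $a_l$. Its value is a polynomial in $p_l$, equal to $W_l(a_l+)$ at $0$ and to $W_l(a_l)$ at $1$. Choose $p_l$ so that this value is $x$.

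The total probability of a fight is $\min\{1,\pb\phi/\pd_n\}$, so entrants act optimally. For the monopolist, use backward induction. Entry occurs only when $z\le b_n<a_n$, where acquiescence has positive probability, so later values are flows of $v$ until the next entry. If $-\infty<z\le a_n<\infty$, a fight leads to $a_n$ and the monopolist is indifferent. If $z>a_n$, a fight is followed by at least $W_n(z)\ge x$. If $a_n=\infty$ or $z=-\infty$, it is followed by at most $x$. So $q$ is optimal.

\textbf{Part (iii).} For $x<x'$ we have $\tilde Q_n(\cdot;x)\le Q_n(\cdot;x)\le\tilde Q_n(\cdot;x')$. By induction, $\tilde b_n(x)\le b_n(x)\le\tilde b_n(x')$. For fixed $n$, the open intervals $(\tilde b_n(x),b_n(x))$ are thus disjoint, and only countably many are nonempty. For a diffuse signal, $W_n$ is strictly increasing in $z$ when $n\ge1$, so $Q_n=\tilde Q_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:limit}]
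We have $u_n(0)\downarrow u_*$. Since $b_n$ is nonincreasing, \eqref{e:up} and \eqref{e:down} give
\begin{equation}\label{e:sandwich}
b_n+u_n(0)\le a_n\le b_{n-l}+u_l(0)\qquad(1\le l\le n).
\end{equation}
If $b_n$ has a finite limit, let $n\to\infty$ and then $l\to\infty$. This gives $a_n-b_n\to u_*$, and \eqref{e:gap} yields the formula. If $b_n\to-\infty$, then $a_n-b_n\to A$. So $u_*\le A$, and the formula holds again.

The criterion restates $u_*\le A$. If $x>\xb$, then $G(u,0)<x$ for some $u>A$, so $\tilde u_*>A$. If $\P(X\ge0)>0$ and $G_n(u,0)\ge x$, then every term of $G(u,0)$ is positive, so $G(u,0)>x$. Thus $\tilde u_*=u_*$.
\end{proof}

The proof of Proposition \ref{p:rate} uses two lemmas. For $n\ge n_0$, the function $u_n$ has all its difference quotients in $[1,n]$. So there is a unique $\gamma_n\in\R$ with $u_n(\gamma_n)=A$, and $\gamma_n$ is nondecreasing in $n$. Moreover,
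\[
g<\gamma_n\ \Longrightarrow\ G_n(A,g)>x\ \Longrightarrow\ g\le\gamma_n,
\]
with $G_n(A,g)\ge x$ in the middle for the tilde sequence. Hence $u_n(\gamma)\ge A$ for all $n$. If $\gamma>0$, then $n_0<\infty$ and $\gamma_n\uparrow\gamma$.

\begin{lemma}\label{l:compare}\leavevmode
\begin{enumerate}
\item For all $n$, $e^{-b_n}\le\kappa\sum_{i=0}^ne^{\gamma i}$.
\item Let $N\ge l\ge n_0$, and suppose $b_{N-j}\le w+(j-1)\gamma_l$ for $1\le j\le l$. Then $b_{N+i}\le w-\sum_{r=l}^{l+i}\gamma_r$ for all $i\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Call the right side $R_n$, so that $R_0=e^{-b_0}$ and $R_n=\kappa+e^\gamma R_{n-1}$. Then $R_{n-j}\le e^{-\gamma(j-1)}R_{n-1}$. If the claim holds before $n$, then $b_{n-j}\ge-\log(e^\gamma R_{n-1})+\gamma j$. By \eqref{e:down}, $e^{A-a_n}\le e^\gamma R_{n-1}$, which is the claim for $n$.

(ii) For $t\ge N-l$, let $w_t$ be the assumed or claimed bound on $b_t$. Each difference $w_{t-1}-w_t$ with $t\le N+i$ is at most $\gamma_{l+i}$. If the bounds hold before $N+i$, it follows that $b_{N+i-j}\le w_{N+i}+j\gamma_{l+i}$ for $1\le j\le l+i$. By \eqref{e:up}, $a_{N+i}\le w_{N+i}+A$, and so $b_{N+i}\le w_{N+i}$.
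\end{proof}

\begin{lemma}\label{l:trunc}
If $\gamma>0$, then $\gamma-\gamma_n=O(1/n)$.
\end{lemma}

\begin{proof}
Let $Y_j=A+S_j-\gamma j$, $\nu=\inf\{j:Y_j<0\}$, $p_i=\P(\nu>i)$, and $\rho=\rho(\gamma)$. We have $G(A,g)\ge x$ for $g<\gamma$. Letting $g\uparrow\gamma$ and using \eqref{e:tail} gives $v\sum_{i\ge1}\delta^ip_i\ge x$.

Next, $\P(-\infty<X<\gamma)>0$. Otherwise $G_{n_0}(\cdot,\gamma)$ would be constant on $(0,\infty)$, giving $u_{n_0}(\gamma)\le0<A$. Choose $H>\eta>0$ such that $p:=\P(-H<X-\gamma\le-\eta)>0$. Call an increment of $Y$ in $(-H,-\eta]$ a \emph{down step}.

Reducing the slope from $\gamma$ to $\gamma-H/l$ lowers the barrier strictly at every date, and by at least $H$ from date $l$ on. Therefore
\begin{equation}\label{e:gain}
\frac{G_n(A,\gamma-H/l)-x}{v}\ \ge\ \E\big[\delta^\nu;\ l\le\nu\le n,\ Y_\nu>-H\big]-\sum_{i>n}\delta^ip_i .
\end{equation}
If the right side is positive, then $\gamma_n\ge\gamma-H/l$. There are three cases.

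\textbf{Case 1: $\P(X\ge\gamma)>0$.} Enlarge $H$ and reduce $p$ so that down steps and increments in $[0,H]$ both have probability at least $p>0$. Take $l$ increments in $[0,H]$, followed by $\lfloor(A+Hl)/\eta\rfloor+1$ down steps. This uses at most $Kl$ steps for a constant $K$, and it forces $l<\nu\le Kl$ and $Y_\nu>-H$. So the expectation in \eqref{e:gain} is at least $(\delta p)^{Kl}$ when $Kl\le n$. The sum is at most $C\rho^n$. Take $l=\lfloor\eps n\rfloor$, with $K\eps\le1$ and $(\delta p)^{K\eps}>\rho$. The right side of \eqref{e:gain} is then positive for large $n$.

\textbf{Case 2: $X<\gamma$ almost surely and all $p_l>0$.} Now $Y_l\le A$, so $p_{l+i}\le p_lp_i$, and the sum in \eqref{e:gain} is at most $C\delta^lp_l\rho^{n-l}$. Let $K=\lfloor A/\eta\rfloor+1$. Following the event $\{\nu>l\}$ by $K$ down steps shows that the expectation is at least $\delta^lp_l(\delta p)^K$ when $l+K\le n$. With $l=\lfloor n/2\rfloor$, the right side of \eqref{e:gain} is positive for large $n$.

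\textbf{Case 3: $p_l=0$ for some $l$.} Then $X<\gamma-A/l$ almost surely. For $g\ge\gamma-A/(2l)$, all terms of $G(A,g)$ beyond the first $2l$ vanish. Hence $\gamma_{2l}=\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rate}]
\textbf{Part (i).} Both lower bounds follow from Lemma \ref{l:compare}(i). For the upper bound, apply Lemma \ref{l:compare}(ii) with $N=l=n_0$ and $w$ large. This gives
\begin{equation}\label{e:sum}
b_n+\gamma n\le C+\sum_{r=n_0}^n(\gamma-\gamma_r).
\end{equation}
By Lemma \ref{l:trunc}, the sum is $O(\log n)$.

\textbf{Part (ii).} Here $\tilde\gamma=\gamma$ and $\tpd_n\le\pd_n$, so it suffices to treat $\pd_n$. By differentiability, there is $K>0$ such that $\gamma-K\eta<\gamma(x+\eta)$ for small $\eta>0$. Thus $G(A,\gamma-K\eta)>x+\eta$. By \eqref{e:tail}, $G(A,g)-G_n(A,g)\le\eta_n:=C\rho(\gamma/2)^n$ for all $g\ge\gamma/2$. Taking $\eta=\eta_n$ gives $\gamma-\gamma_n\le K\eta_n$ for large $n$. The sum in \eqref{e:sum} is therefore bounded, and $y_n:=b_n+\gamma n$ is a bounded sequence.

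Now let the signal be diffuse, and put $M=\liminf y_n$. Choose a subsequence along which $y_n\to M$ and, for each $j$, $y_{n-j}\to M+\xi_j$ with $\xi_j\ge0$. By continuity, $W_n(a_n;b_{n-1},\dots,b_0)=x$. The $j$th inequality in this expression reads
\[
(a_n-b_n)+S_j-\gamma j>y_{n-j}-y_n .
\]
Since $a_n-b_n\to A$, dominated convergence gives
\[
x=v\sum_{i\ge1}\delta^i\,\P(A+S_j-\gamma j>\xi_j\text{ for }1\le j\le i).
\]
Continuity also gives $x=G(A,\gamma)$, which is the same sum with all $\xi_j=0$. By full support, any positive $\xi_j$ would make the sum strictly smaller. So all $\xi_j$ vanish.

For each $l\ge n_0$ and $\eps>0$, there is thus $N\ge l$ with $y_{N-j}\le M+\eps$ for $1\le j\le l$. Apply Lemma \ref{l:compare}(ii) with $w=M+\eps-\gamma(N-1)+l(\gamma-\gamma_l)$ to get
\[
\limsup_n y_n\le M+\eps+l(\gamma-\gamma_l)+\sum_{r\ge l}(\gamma-\gamma_r).
\]
Letting $l\to\infty$ and $\eps\to0$ shows that $y_n\to M$.
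\end{proof}

\begin{lemma}\label{l:crit}
Let $D>0$, $m>0$, and $b_n\to-\infty$. Suppose that
\[
\liminf_{\eta\downarrow0}\frac{G(A+s\eta,\eta)-x}{\eta}>0\qquad\text{for each }s>m,
\]
and that, for each $s\in(0,m)$, $G(A+s\eta,\eta)<x$ for all small $\eta>0$. Then $n\pd_n\to m/\kappa$.
\end{lemma}

\begin{proof}
Fix $s\in(0,m)$ and $r>\kappa/s$. I claim that, if $N$ is large, $e^{-b_n}\le r(n+N)$ for all $n$. This is clear for $n=0$. Let $\eta=1/(n+N)$. If the claim holds before $n$, then
\[
b_{n-j}\ge-\log(r/\eta)-\log(1-j\eta)\ge-\log(r/\eta)+j\eta .
\]
Also $u_n(\eta)\ge A+s\eta$. So \eqref{e:down} gives $e^{-b_n}\le\kappa+(r/\eta)e^{-s\eta}$. This is at most $r/\eta$ for small $\eta$, because $rs>\kappa$.

Next fix $s>m$ and $0<r<\kappa/s$. Let $l=\lfloor\sqrt n\rfloor$ and $\eta=1/(n-l)$. By \eqref{e:tail}, truncating $G(A+s\eta,\eta)$ after $l$ terms changes it by $o(\eta)$. So there is $N$ such that $u_l(\eta)\le A+s\eta$ and $rsn\eta\le\kappa$ for all $n>N$. Choose $M$ with $e^{-b_M}\ge rN$. Then $e^{-b_{M+n}}\ge rn$ for $n\le N$. If this inequality holds before some $n>N$, then $b_{M+n-j}\le-\log(rn)+j\eta$ for $1\le j\le l$. By \eqref{e:up},
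\[
e^{-b_{M+n}}\ge\kappa+rne^{-s\eta}\ge\kappa+rn-rsn\eta\ge rn .
\]
The two bounds together give $e^{-b_n}/n\to\kappa/m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:smooth}]
\textbf{Part (i).} Let $P_i(\beta)=\P(S_j>\beta_j\text{ for }1\le j\le i)$. Integrating over the value of $S_j$ shows that $P_i$ has the continuous partial derivatives
\begin{multline*}
-\partial_jP_i(\beta)=\E\big[f(\beta_j-S_{j-1});\ S_l>\beta_l\text{ for }1\le l<j\big]\\
\times\P(\beta_j+S_{l-j}>\beta_l\text{ for }j<l\le i).
\end{multline*}
If $|\beta_l-gl|\le K$ for all $l$, then applying \eqref{e:tail} to each factor gives
\begin{equation}\label{e:der}
0\le-\delta^i\partial_jP_i(\beta)\le C\rho(g)^i,
\end{equation}
where $C$ is locally bounded in $(K,g)$. So $G$ can be differentiated term by term, and is continuously differentiable, on the open set where $\rho(g)<1$. This set includes all $g\ge0$. Since $f>0$, the first term gives $\partial_uG>0$ and $\partial_gG<0$.

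If $x<\xb$, then $\gamma(\cdot)$ is locally the inverse of $G(A,\cdot)$ and so is differentiable. Proposition \ref{p:rate}(ii) applies.

If $x=\xb$, then $b_n\to-\infty$ by Proposition \ref{p:limit}. Let $Z=\sum_{l\ge0}\delta^l\,\P(S_1,\dots,S_l>0)$. At $(A,0)$, the derivative formula gives
\[
\partial_uG=vZ\sum_j\delta^jf_j,\qquad \partial_gG=-vZ\sum_jj\delta^jf_j .
\]
Hence $G(A+s\eta,\eta)=x+(s-m)\eta\,\partial_uG(A,0)+o(\eta)$, and Lemma \ref{l:crit} applies.

Let $x>\xb$. If $n_0=\infty$, the cutoffs are constant. Otherwise $a_n\downarrow a_*$ and $b_n\downarrow b_*$, both finite, with $a_*-b_*=u_*$ and $G(u_*,0)=x$. Put $d_n=a_n-a_*$, $e_n=b_n-b_*$, and $\rho=\rho(0)$. In \eqref{e:rec}, $db/da=1-\kappa e^b$, so $e_n\le\chi d_n$ with $\chi:=1-\kappa e^{b_*}<1$. For $n\ge n_0$, the mean value theorem gives
\[
\sum_{j=1}^nw_{nj}(d_n-e_{n-j})=W_n(a_n;b_{n-1},\dots,b_0)-G_n(u_*,0)=x-G_n(u_*,0)\le C\rho^n .
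\]
Here $0\le w_{nj}\le C\rho^j$ by \eqref{e:der}. Also, $w_{n1}$ is bounded away from zero, because $f$ is positive and continuous. Dividing by $\sum_jw_{nj}$ gives
\[
e_n\le\chi\sum_{j=1}^np_{nj}e_{n-j}+C\rho^n,\qquad \sum_jp_{nj}=1,\quad 0\le p_{nj}\le C\rho^j .
\]
Choose $\vartheta\in(\rho,1)$ with $\chi':=\chi\big(1+C\sum_j\rho^j(\vartheta^{-j}-1)\big)<1$. If $e_l\le K\vartheta^l$ for all $l<n$, then $e_n\le(\chi'K+C)\vartheta^n$. For large $K$, induction gives $e_n\le K\vartheta^n$ for all $n$.

\textbf{Part (ii).} Since $\xl<\xb$, we have $D>0$, so \eqref{e:tail} justifies dominated convergence. Thus $\xb$ is the sum with all inequalities weak, and $x_l\uparrow\xb$. The $j$th inequality in $G(A+s\eta,\eta)$ is $A+S_j>(j-s)\eta$. As $\eta\downarrow0$, it becomes $A+S_j\ge0$ for $j<s$ and $A+S_j>0$ for $j\ge s$. So $G(A+s\eta,\eta)\to x_{\lceil s\rceil-1}$. This limit is above $x$ if $s>m$ and below $x$ if $s<m$. Since $x<\xb$, Lemma \ref{l:crit} applies.
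\end{proof}

\begin{proof}[Proof of Proposition \ref{p:sharp}]
\textbf{Part (i).} Fix $g>0$. Let $\xi$ equal $1$ with probability $2/3$ and $-1$ otherwise, and let $\pi=1/\E e^{g+2A\xi}<1$. Let $X=g+2A\xi$ with probability $\pi$, and $X=-\infty$ otherwise. Since $\E e^X=1$, this law comes from a three-valued signal.

Let $Z_j$ be the random walk with steps $\xi$, and $r_i=\P(Z_1,\dots,Z_i\ge0)$. Then $r_i\downarrow1/2$, and $r_i-1/2\le\sum_{j>i}\P(Z_j<0)\le C\zeta^i$ for some $\zeta<1$. Set
\[
x=G(A,g)=v\sum_{i\ge1}(\delta\pi)^ir_i .
\]
For $g'<g$ we have $G(A,g')>x$, because paths that first reach $-1$ at a late date now survive that date. So $\gamma=g$.

Choose $\vartheta\in(0,1)$ with $(\delta\pi\zeta)^\vartheta<\delta\pi$. Let $l=\lceil\vartheta n\rceil$, $y_n=b_n+gn$, and $\mu_n=\min_{1\le j\le l}y_{n-j}$. Starting from $z=\mu_n-gn+2A$, survival at a date $j\le l$ requires $Z_j\ge0$. Hence, for large $n$,
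\[
W_n(z;b_{n-1},\dots,b_0)\le v\sum_{i=1}^n(\delta\pi)^ir_{\min\{i,l\}}
\le x+C(\delta\pi\zeta)^l-\tfrac v2(\delta\pi)^{n+1}<x .
\]
So $a_n\ge z$. Since $a_n-b_n\to A$, we get $y_n\ge\mu_n+A/2$ for large $n$. The function $M(t)=\inf_{n\ge t}y_n$ is finite by Proposition \ref{p:rate}, and it satisfies $M(t)\ge M((1-\vartheta)t-1)+A/2$ for large $t$. Iterating shows that $M(t)$ is at least a positive multiple of $\log t$ for large $t$.

\textbf{Part (ii).} Let $\mathcal K$ be the set of laws of $X$ on $\R$ with $\E e^X=1$ and $\E e^{2|X|}\le2$. It is a compact metrizable space under weak convergence. Define
\[
\mathcal U_N=\Big\{\text{laws in }\mathcal K:\ G_n\big((A+\sqrt{\eps_n})+,0\big)<G(A,0)\text{ for some }n\ge N\Big\}.
\]
The left side of the inequality is a finite sum of probabilities of closed sets, and the right side is a sum of probabilities of open sets. They are upper and lower semicontinuous in the law, respectively. So $\mathcal U_N$ is open.

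Every law in $\mathcal K$ carried by a lattice $d\mathbb Z$ with $A\notin d\mathbb Z$ lies in $\mathcal U_N$. Indeed, for large $n$ the left side equals $G_n(A,0)$, which is less than $G(A,0)$ because $\P(X\ge0)>0$. Such laws are dense. To approximate a given law, first mix in a small atom at zero, which makes the second constraint strict. Then round $X$ randomly to the adjacent points of a fine lattice, preserving the mean of $e^X$.

Diffuse laws are also dense: in place of rounding, add independent $\mathcal N(-\eta/2,\eta)$ noise with $\eta$ small. They are defined by countably many open conditions, namely that all atoms have mass below $1/N$ and that each rational open interval has positive mass. By Baire's theorem, some diffuse law lies in every $\mathcal U_N$.

Let $f_L$ be the standard normal density, let $\ell$ be the increasing homeomorphism of $\R$ that carries it to this law, and let $f_H=e^\ell f_L$. This signal satisfies Assumption 1. At $x=\xb=G(A,0)$, we have $u_n(0)\ge A+\sqrt{\eps_n}$ infinitely often. By \eqref{e:gap} and \eqref{e:sandwich}, $\kappa e^{b_n}\ge1-e^{-\sqrt{\eps_n}}$ for these $n$. Hence $\pd_n\ge\eps_n$ for all but finitely many of them.
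\end{proof}

\begin{proof}[Proof of Proposition \ref{p:duration}]
\textbf{Part (i).} Until the first entry, the log-odds are $z_0+S_t$, and $S_t/t\to-D$ almost surely. By Proposition \ref{p:rate}, $b_n=-\gamma n+O(\log T)$ and $\tilde b_n=-\tilde\gamma n+O(\log T)$, uniformly for $n\le T$. By Proposition \ref{p:eq}, a first entry at $t$ requires
\[
\gamma t-S_t>\gamma T-C\log T,
\]
and entry has occurred by date $t\le T$ if
\[
\tilde\gamma t-S_t>\tilde\gamma T+C\log T .
\]
The strong law gives the claimed bounds. In the equilibria of Proposition \ref{p:eq}(ii), both displays hold with the same exponent.

\textbf{Part (ii).} Here $\max_{n\le T}(b_n-\tilde b_n)=O(\log T)$. I first show that $\E(N_T-\tau_T)=O(\log T)$. After acquiescence every entrant enters and is not fought, so $N_T-\tau_T$ is the total length of the entry-free spells that follow fights.

If $n_0=\infty$, then $W_n(\infty;\cdot)\le x$ for all $n$. This sequence is either zero or strictly increasing, so the inequality is strict and the normal type never fights. Suppose then that $n_0<\infty$. By the proof of Proposition \ref{p:eq}(i), each entry on the equilibrium path is fought with probability at most $\pb$. So the expected number of fights is at most $\sum_{j\ge1}\pb^{\,j}$.

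A fight with $n<n_0$ is followed by fewer than $n_0$ periods. A fight with $n\ge n_0$ leads to log-odds at most $a_n\le\tilde b_n+C\log T$. Since $\tilde b_{n-j}\ge\tilde b_n$, the spell ends once the subsequent log-likelihood ratios sum to less than $-C\log T$. The expected time for this is $O(\log T)$, by Wald's equation applied to the increments $\max\{X,-K\}$, with $K$ large enough that their mean is negative. This proves the estimate, and $N_T/T\to\lambda$ follows from part (i).

For the normal limit, I use the first-passage central limit theorem \citep[Chapter 3]{gut}. If a random walk has i.i.d.\ increments with mean $\mu>0$ and variance $\sigma^2\in(0,\infty)$, and $\nu(y)$ is the first time it exceeds $y$, then
\[
\frac{\nu(y)-y/\mu}{\sqrt{\sigma^2y/\mu^3}}\Rightarrow\mathcal N(0,1)\qquad\text{as }y\to\infty .
\]
Apply this to $\gamma t-S_t$, with $\mu=\gamma+D$. By the proof of part (i), with probability tending to one $\tau_T$ lies between $\nu(\gamma T-C\log T)$ and $\nu(\gamma T+C\log T)$. Both have the stated normal limit. So does $\tau_T$, and then so does $N_T$.

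\textbf{Part (iii).} By Proposition \ref{p:smooth}, $b_{T-t}=\tilde b_{T-t}=-\log T+O(1)$ uniformly for $t\le T/2$. The claim follows from $S_t/t\to-D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:markov}]
The proof of Proposition \ref{p:eq}, except for its claim about diffuse signals, applies with the current state as an extra argument. The tie-breaking probability now also depends on the state at the last fight. Likewise, $b_n(\omega)$ is nonincreasing in $n$, and \eqref{e:gap} holds state by state. Because $\Omega$ is finite, $G(u,g)>x$ implies that there are $h$ and $l$ such that the first $l$ terms of $G^\omega(u,g;h)$ sum to more than $x$ for every $\omega$. For such $h$ and $l$, and any $w\in\R$,
\begin{equation}\label{e:mup}
b_{n-j}\le w+h+gj\text{ on $\Omega$ for }1\le j\le l\ \Longrightarrow\ a_n\le w+h+u\text{ on }\Omega .
\end{equation}

\textbf{Part (i).} Let $x<\xb$, and suppose that $b_*(\omega):=\lim b_n(\omega)$ is finite for some states. By \eqref{e:gap}, there is $\eps>0$ such that $a_n(\omega)\ge b_*(\omega)+A+3\eps$ at all these states, for all $n$. Choose $h$ and $l$ for $(u,g)=(A+\eps,0)$. Let $\omega$ maximize $b_*-h$, with finite maximum $M$. For large $n$, \eqref{e:mup} with $w=M+\eps$ gives $a_n(\omega)\le b_*(\omega)+A+2\eps$, a contradiction.

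Conversely, suppose $\max_\omega\tilde b_n(\omega)\to-\infty$, and fix $\eps>0$. For large $n$, the function $h=\tilde b_n$ satisfies $\tilde a_n<h+A+\eps$ and $\tilde b_{n-j}\ge h$. So $G^\omega(A+\eps,0;h)\ge x$ for all $\omega$. Letting $\eps\to0$ gives $x\le\xb$.

\textbf{Part (ii).} At a state that minimizes $h$, Markov's inequality and $\E_\omega e^{S_i}\le1$ give $G^\omega(A,g;h)\le ve^A\sum_{i\ge1}e^{-gi}$. So $\gamma<\infty$.

For $0<g<\gamma$, choose $h$ and $l$ for $(A,g)$, and choose $C$ with $b_n\le C+h-gn$ for $n<l$. By \eqref{e:mup} and $b_n<a_n-A$, this inequality holds for all $n$. Thus $\limsup_n\max_\omega b_n(\omega)/n\le-\gamma$. If $\gamma=0$, the same bound follows from $b_n\le b_0$.

Now let $g>\gamma$ and $0<\eps<g-\gamma$. Suppose that $\max_\omega b_n(\omega)+gn$ is unbounded below. Define
\[
h(\omega)=\min_{0\le i\le n}\{b_i(\omega)+gi\},
\]
and let $i=i(\omega)$ attain the minimum. We can choose $n$ to make $\max_\omega h(\omega)$ as negative as we wish. Since $b_i(\omega)\le h(\omega)$, \eqref{e:gap} then gives $a_i(\omega)<h(\omega)-gi+A+\eps$ for every $\omega$. Also, $b_{i-j}\ge h-gi+gj$ on $\Omega$ for $1\le j\le i$. Hence
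\[
G^\omega(A,g-\eps;h)\ge G^\omega(A+\eps,g;h)>x\qquad\text{for all }\omega,
\]
which contradicts $g-\eps>\gamma$. So $\liminf_n\max_\omega b_n(\omega)/n\ge-\gamma$.

\textbf{Part (iii).} The signals drawn at successive visits to a given state are i.i.d., so $S_t/t\to-D$ almost surely. Let $\lambda=\gamma/(\gamma+D)$ and $0<\eps<1-\lambda$. A first entry at $t$ requires $z_0+S_t\le-\gamma(T-t)+o(T)$, by part (ii). So $\tau_T\ge(\lambda-\eps)T$ with probability tending to one.

Let $t=\lfloor(\lambda+\eps)T\rfloor$, and let $\omega$ maximize $b_{T-t}$. By irreducibility, with probability tending to one the chain visits $\omega$ at some date $t'\in[t,t+\sqrt T]$. We have
\[
b_{T-t'}(\omega)\ge b_{T-t}(\omega)=-\gamma(T-t)+o(T),\qquad z_0+S_{t'}=-Dt+o(T).
\]
Since $Dt-\gamma(T-t)=\eps(\gamma+D)T+O(1)$, entry occurs by $t'$. If $D=\infty$, the same conclusion follows from $S_{t'}/T\to-\infty$.
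\end{proof}

\begin{proof}[Proof of Corollary \ref{c:pay}]
By induction, both cutoff sequences are nonincreasing in $\delta$. For fixed $\delta'<1$ and large $T$, the cutoffs at $\delta_T$ therefore lie between $\tilde b_n$ computed at $\delta=1$ and $b_n$ computed at $\delta'$. By monotone convergence in \eqref{e:G}, the exponent $\gamma$ at $\delta'$ increases to its value at $1$ as $\delta'\uparrow1$. The proof of Proposition \ref{p:duration}(i) then gives $\tau_T/T\to\lambda$ in probability. By Proposition \ref{p:eq}(i), the average payoff is
\[
v\,\E\Big[\sum_{t<\tau_T}\delta_T^t\Big]\Big/\sum_{t\le T}\delta_T^t ,
\]
and bounded convergence gives its limit.

For a diffuse signal, let $\nu=\inf\{j:A+S_j-\gamma j\le0\}$. At $\delta=1$ we have $x=G(A,\gamma)=v(\E\nu-1)$. Wald's equation gives $(\gamma+D)\,\E\nu=A+\E O$. Substituting these into $\lambda=1-D/(\gamma+D)$ yields \eqref{e:hu}.
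\end{proof}

\end{document}
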